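\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{open}{Open question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{\bf Sharp asymptotics of toppling probabilities in the abelian avalanche model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract}: Dhar's formula bounds the probability that a vertex $x$ topples,
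after an addition at the origin, by the Green's function. For the abelian avalanche
model in $d>4$, J\'arai, Redig \& Saada proved a lower bound of the same order,
uniformly in the dissipation. We show that the ratio of the two quantities tends to
$1$ as $|x|\to\infty$, again uniformly in the dissipation. Thus a distant vertex
that topples does so only once, with probability tending to one. The same holds in
every dimension when the dissipation is bounded away from zero. For the critical
model in $d=2$ we prove that the toppling probability is $O(1/\log|x|)$. This
replaces the unspecified power of the logarithm in a recent theorem of Bou-Rabee
by the first power.
\end{quote}

\tableofcontents

\section{Introduction}

In the abelian sandpile model of Bak, Tang \& Wiesenfeld \cite{BTW}, the expected
number of topplings at a vertex is known exactly: Dhar \cite{Dhar} showed that it is
a Green's function. The probability of toppling at least once is harder to find.
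An avalanche splits into waves, and a single wave is described by a spanning forest
\cite{IKP}. There is no such description of several waves together, and so it is not
clear how often two waves of one avalanche cover the same distant vertex.

J\'arai, Redig \& Saada \cite{JRS} studied this question in the abelian avalanche
model, a version of the sandpile with continuous heights in which an amount
$\gamma\ge0$ is lost at each toppling. By counting only the last wave of each
avalanche, they proved that for $d>4$ the toppling probability is at least a
constant multiple of the Green's function. Here we control the waves that follow a
given large wave. We obtain the following results.

\begin{enumerate}
\item {\em Dhar's bound is asymptotically exact for $d>4$.}
The toppling probability divided by the Green's function tends to $1$ as
$|x|\to\infty$, uniformly in $\gamma\ge0$ (Theorem \ref{thm:main}(a)). This covers
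the critical sandpile, $\gamma=0$.
\item {\em It is asymptotically exact in all dimensions for positive dissipation.}
The same limit holds for every $d\ge1$, uniformly in $\gamma\ge\gamma_0>0$
(Theorem \ref{thm:main}(b)).
\item {\em Critical avalanches in the plane.}
For $d=2$ and $\gamma=0$, an avalanche reaches distance $r$ with probability at most
$C/\log r$, and it has at least $k$ waves with probability at most $Ck^{-1/2}$
(Theorem \ref{thm:plane}).
\end{enumerate}

One would like to know the order of the critical toppling probability in every
dimension. We do not achieve this. In particular we do not decide whether the
toppling probability exponent of \cite{JRS} is positive for $d=2,3$, and we prove
nothing new about the critical model in $d=3,4$.

\section{The model, earlier results and plan of the paper}

\subsection{The abelian avalanche model}

We write $|x|$ for the maximum norm, $B_r=\{x\in\Z^d:|x|\le r\}$, and $\deg_A(y)$ for
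the number of neighbors of $y$ in $A$. The constants $c,C$ depend only on $d$, unless
another dependence is shown.

For $\gamma\ge0$ let $\Delta^{(\gamma)}$ be the matrix with entries $2d+\gamma$ on the
diagonal, $-1$ between neighbors and $0$ elsewhere. Its restriction to a finite set
$\Lambda$ is $\Delta^{(\gamma)}_\Lambda$, and the inverses are $G^{(\gamma)}$ and
$G^{(\gamma)}_\Lambda$. For $d\ge3$ we put $G=G^{(0)}$, so that
$G(x,y)\asymp(1+|x-y|)^{2-d}$. We will use the standard estimate
\begin{equation}\label{e:masstail}
 \sum_{|y|>r}G^{(\gamma)}(0,y)\le C\gamma^{-1}e^{-cr\sqrt\gamma},\qquad 0<\gamma\le1 .
\end{equation}

Heights are nonnegative reals. A vertex of height at least $2d+\gamma$ topples: it
loses $2d+\gamma$, and each neighbor gains $1$. A finite nonempty set $A$ is
{\em forbidden} for $\eta$ if $\eta_y<\deg_A(y)$ for all $y\in A$. A stable
configuration with no forbidden set is {\em allowed}, or recurrent. The allowed
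configurations on $\Lambda$ have volume $\det\Delta^{(\gamma)}_\Lambda$, and the
normalized Lebesgue measure $m^{(\gamma)}_\Lambda$ on them is preserved by adding $1$
at a vertex and stabilizing \cite{Gab,JRS}. These measures have a weak limit
$m^{(\gamma)}$ as $\Lambda\uparrow\Z^d$ \cite{AJ,JR,JRS}. When $\gamma=0$ only the
integer parts of the heights matter, and they form the usual abelian sandpile.

Add $1$ at the origin, let $u(x)$ be the number of topplings at $x$, and put
$\Av=\{x:u(x)\ge1\}$. Dhar's formula says that $u(x)$ has mean
$G^{(\gamma)}_\Lambda(0,x)$ under $m^{(\gamma)}_\Lambda$. If $\gamma>0$ or $d\ge3$,
avalanches are finite and
$m^{(\gamma)}_\Lambda(x\in\Av)\to m^{(\gamma)}(x\in\Av)$ \cite{JR,JRS}. Hence
\begin{equation}\label{e:dhar}
 m^{(\gamma)}(x\in\Av)\le G^{(\gamma)}(0,x).
\end{equation}

\subsection{Earlier results on toppling probabilities}

Theorems 6.1 and 6.2 of \cite{JRS} complement \eqref{e:dhar} by the lower bound
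$\gamma G^{(\gamma)}(0,x)$ for $\gamma<1$, and by $cG^{(\gamma)}(0,x)$ for $d>4$ and all
$\gamma\ge0$. That paper defines an exponent $\theta$ by
$m^{(0)}(x\in\Av)\approx|x|^{2-d-\theta}$, and asks whether $\theta>0$ for $d=2,3$.
Bhupatiraju, Hanson \& J\'arai \cite{BHJ} carried the last wave argument over to low
dimensions. Their lower bounds are $|x|^{-3/4+o(1)}$ for $d=2$, a power of $|x|$ for
$d=3$, and $c|x|^{-2}(\log|x|)^{-1/3}$ for $d=4$. Hutchcroft \cite{Hu} found the tails
of the radius and the size of critical avalanches for $d\ge5$, up to constants, and
Hutchcroft \& Sousi \cite{HS} obtained bounds in $d=4$. To our knowledge, it was not
known for any $d\ge2$ that the two sides of \eqref{e:dhar} are asymptotically equal
at $\gamma=0$.

Bou-Rabee \cite{BR} recently proved that critical avalanches in $\Z^2$ are finite,
with $m^{(0)}(\Av\not\subseteq B_r)\le C(\log r)^{-a}$ for some $a>0$. In Section
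\ref{sec:plane} we keep his reduction to a spanning tree problem, and give a new
estimate for that problem.

\begin{remark}\rm
The preprint \cite{LLS}, in the version we have seen, derives lower bounds for $d=3$
from an identity between the law of the first wave and the law of a wired tree
(Section 2.4 there). That identity would give equality in \eqref{e:dhar} at
$\gamma=0$ for all $d\ge3$. This cannot hold, since $x$ topples twice when all heights
in $B_{|x|+2}$ are maximal. We do not use it. The later paper \cite{CCC} quotes only an
upper bound from \cite{LLS}.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:finite} describes the configuration left by a wave. Section
\ref{sec:main} states the main theorem, and reduces it to showing that the waves
which follow a wave through $x$ stay near the origin. With positive dissipation this
is not hard, and it is done in the same section.

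Section \ref{sec:high} treats vanishing dissipation in $d>4$, in two parts. First,
a later wave that travels far must look, near the origin, like a typical large wave
(Proposition \ref{prop:typical}). Second, a local test tells the two apart
(Proposition \ref{prop:test}). The test forbids a sparse random set of vertices to
topple. A typical large wave is stopped only if one of these vertices lies on its
trunk. A later wave can also be stopped by a vertex next to the trunk of the earlier
wave, because the trunk has lost a grain to that vertex. Over many scales the
difference can be detected with probability close to one.

Section \ref{sec:plane}, on the plane, depends only on Section \ref{sec:finite}.

\section{Waves and spanning forests in finite volume}\label{sec:finite}

In this section $\gamma\in[0,1)$ and a finite box $\Lambda$ centered at $0$ are fixed,
and we drop the superscript $\gamma$.

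\subsection{The measure on waves}

Let $\mu$ be Lebesgue measure on the allowed configurations $\xi$ on
$\Lambda\setminus\{0\}$, divided by $\det\Delta_\Lambda$. To {\em burn from} a set
$A\ni0$, declare $A$ burnt, and repeatedly burn any $y\in\Lambda$ such that
$\xi_y-\gamma$ is at least the number of unburnt neighbors of $y$. Vertices outside
$\Lambda$ never burn. We may also {\em hold} some vertices, which then never burn.

The {\em wave} $W=W(\xi)$ is the set burnt from $\{0\}$, and $T\xi$ is the
configuration on $\Lambda\setminus\{0\}$ after each vertex of $W$ has toppled once.
The map $T$ is a product of addition operators for the volume $\Lambda\setminus\{0\}$,
so it is a bijection preserving $\mu$. We write
\[
 V=V(\xi)=W(T^{-1}\xi)
\]
for the wave that leaves $\xi$ behind.

An avalanche consists of $u(0)$ successive waves. If $\xi^{(i)}$ is the configuration
off the origin just before the $i$-th of them, then $\xi^{(i+1)}=T\xi^{(i)}$ and
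\begin{equation}\label{e:waves}
 \EE_{m_\Lambda}\sum_{i=1}^{u(0)}F(\xi^{(i)})=\int F\,d\mu\qquad\text{for all }F\ge0 .
\end{equation}
See \cite{IKP}, \cite[Section 3.6]{JRS} and \cite[Section 2]{BHJ}. The proof applies to
any finite graph with a sink.

A wave that misses a neighbor of $0$ is the last one. Each wave lowers the height at
$0$ by at least $\gamma$, so there are at most $\lceil1/\gamma\rceil$ waves. Let $j_*$
be the first $j\ge0$ such that $W(T^j\xi)$ misses a neighbor of $0$. The {\em later
waves} of $\xi$ are the sets $W(T^j\xi)$ with $0\le j\le j_*$ and $j<1/\gamma$. By
\eqref{e:waves}, $\mu(x\in V)=G_\Lambda(0,x)$ and
\begin{equation}\label{e:defect}
 G_\Lambda(0,x)-m_\Lambda(x\in\Av)=\EE_{m_\Lambda}(u(x)-1)_+
 \le\mu(x\in V,\ x\text{ lies in a later wave}).
\end{equation}

Identify $\Z^d\setminus\Lambda$ with a vertex $s$, and join every vertex of $\Lambda$
to $s$ by a dissipative edge of weight $\gamma$. Lattice edges have weight $1$. By a
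{\em forest} we mean a spanning forest with two trees, rooted at $0$ and $s$. Its mass
is the product of its edge weights divided by $\det\Delta_\Lambda$. The following is
the usual description of a wave.

\begin{lemma}\label{lem:product}
Under $\mu$, the set $V$ is distributed as the vertex set of the tree of $0$ in a
forest. Given $V$, the following are independent:
\begin{itemize}
\item[(a)] $\lfloor\xi\rfloor$ on $V\setminus\{0\}$, a uniform recurrent sandpile on the
graph induced on $V$, with sink $0$;
\item[(b)] the fractional parts of $\xi$ on $V\setminus\{0\}$, which are i.i.d.\ uniform;
\item[(c)] $\xi-\deg_V$ on $\Lambda\setminus V$, which is stationary for the model on the
graph obtained by deleting $V$.
\end{itemize}
\end{lemma}

\begin{proof}
A configuration $\xi'$ is allowed and has wave $V$ if and only if two conditions hold.
On $V\setminus\{0\}$, the integer part of $\xi'-\gamma-\deg_{V^c}$ is recurrent as in (a).
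On $\Lambda\setminus V$, $\xi'$ is stable and allowed for the graph with $V$ deleted.
Indeed, the first condition says that $V$ burns. Stability in the second says that
nothing else burns, and a vertex that burns lies in no forbidden set. Toppling $V$
subtracts $\gamma+\deg_{V^c}$ on $V$ and adds $\deg_V$ off $V$. The matrix-tree theorem
gives the two volumes.
\end{proof}

\subsection{Branches, trunks and Wilson's algorithm}

We write $\mu$ also for the measure on forests. The {\em branch} of $y$ is its path to
its root, and the {\em descendants} of $y$ are the vertices whose branch contains $y$.
If $x\in V$, the {\em trunk} is the branch of $x$, read from $0$ to $x$. We need three
known facts.

\smallskip\noindent{\bf (F1)}
Apply the bijection of Majumdar \& Dhar \cite{MD}, in the form of
\cite[Section 3.5]{JRS}, to parts (a) and (c) of Lemma \ref{lem:product}. This couples
$\xi$ to a forest in which $\lfloor\xi_y\rfloor$ is determined by the branches of $y$
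and of its neighbors. Given the forest, the fractional part of $\xi_y$ is uniform
unless $y$ uses its dissipative edge.

\smallskip\noindent{\bf (F2)}
Forests can be sampled by Wilson's algorithm \cite{Wil}, using the random walk with
transition probabilities proportional to the edge weights, killed at $s$. A
self-avoiding path $\omega$ from $0$ lies in the forest with mass
\[
 \wt(\omega)=\det\Delta_{\Lambda\setminus\omega}/\det\Delta_\Lambda,
 \qquad\text{and}\qquad \sum_{\omega:0\to x}\wt(\omega)=G_\Lambda(0,x).
\]
Given $x\in V$, the trunk has the law of the loop-erasure of the walk from $0$,
conditioned to hit $x$ and stopped there.

\smallskip\noindent{\bf (F3)}
Given some branches, the rest of the forest is a forest rooted at their vertices and at
$s$. In a forest with any set of roots, we call the tree of a root $y\ne s$ its
{\em side tree}. It contains a given vertex $v$ with probability at most
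$CG_\Lambda(v,y)$. For $d\ge3$ it is stochastically dominated by $\cT_y$, the tree of
$y$ in the wired uniform spanning forest of $\Z^d$ with $y$ wired to infinity. This is
because adding roots makes a forest stochastically smaller; see \cite{BLPS,LMS}. For
$\gamma>0$, condition first on the dissipative edges.

\smallskip
We also use the following theorem of Hutchcroft \cite[Section 7]{Hu}: for $d\ge5$,
\begin{equation}\label{e:hutch}
 \PP(\cT_0\not\subseteq B_r)\le Cr^{-2},\qquad r\ge1 .
\end{equation}

\subsection{Burning with obstacles}

The order of burning may be chosen adaptively; see \cite{CL,CP}. Holding vertices until
a later phase is a device from \cite{JW,GJ}. The next lemma also lets a vertex be short
of a given number of grains.

\begin{lemma}\label{lem:obst}
Condition on $V$, and put $\sigma=\lfloor\xi\rfloor$ on $V\setminus\{0\}$. Let
$b_1\ge\dots\ge b_n$ be functions from $V\setminus\{0\}$ to $\{0,1,\dots,\infty\}$,
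independent of $\sigma$. There are a uniform spanning tree of $V$, independent of the
$b_i$, and sets $U_i\subseteq V$ containing $0$, with the following properties.
\begin{itemize}
\item[(i)] If $y\in V\setminus U_i$, then $\sigma_y-b_i(y)<\deg_{V\setminus U_i}(y)$.
\item[(ii)] If $b_i(y)=0$ and the parent of $y$ is in $U_i$, then $y\in U_i$.
\item[(iii)] No descendant of $y$ is in $U_i$ if $b_i(y)=\infty$. The same holds if
$b_i(y)\ge1$ and every neighbor of $y$ in $V$, except its parent, descends from $y$.
\item[(iv)] The set $U_i$ can be listed, starting with $0$, so that every other $y$ comes
after at least $\deg_V(y)-\sigma_y$ of its neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k_y=\deg_V(y)-\sigma_y\ge1$. At the start only $0$ is {\em accepted}. Repeatedly
examine a new edge from an accepted vertex to a vertex $y\in V$ not yet accepted. If it
is the $k_y$-th edge examined at $y$, accept both $y$ and the edge. The next edge may be
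chosen by any rule that depends on the previous outcomes. Since $\sigma$ has no
forbidden set, the accepted edges form a spanning tree. The tree determines all the
outcomes, and hence $\sigma$. So the map from $\sigma$ to the tree is injective, and by
counting it is bijective.

We use the following rule. The root is {\em active}. In stage $i=1,\dots,n$, an accepted
vertex $y$ becomes active once it has $k_y+b_i(y)$ active neighbors, and only edges out
of active vertices are examined. The stage ends when nothing more can be done, and
$U_i$ is then the set of active vertices. After stage $n$ the tree is completed without
restriction.

At the end of stage $i$, a vertex with $k_y+b_i(y)$ neighbors in $U_i$ has been accepted
and activated. This is (i). A vertex whose parent is in $U_i$ has been accepted through
$k_y$ active neighbors, which gives (ii). No child of an inactive vertex is accepted, so
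in the second case of (iii) the vertex $y$ never has two active neighbors. This gives
(iii). For (iv), list the vertices in order of activation.
\end{proof}

We complete this tree to a forest by using (F1) outside $V$. The forest has law $\mu$
whatever the obstacles are. On $V$ we have $(T^{-1}\xi)_y-\gamma=\xi_y+\deg_{V^c}(y)$, so
(iv) shows that
\begin{equation}\label{e:Uburns}
 U_i\text{ burns from $0$ in $T^{-1}\xi$ when the set $\{b_i=\infty\}$ is held.}
\end{equation}

\section{Asymptotics of the toppling probability}\label{sec:main}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] If $d>4$, then
\[
 \lim_{|x|\to\infty}\ \sup_{\gamma\ge0}\
 \left|\frac{m^{(\gamma)}(x\in\Av)}{G^{(\gamma)}(0,x)}-1\right|=0 .
\]
\item[(b)] For every $d\ge1$ and $\gamma_0>0$, the same holds with the supremum taken over
$\gamma\ge\gamma_0$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Since $\EE u(x)\le G^{(\gamma)}(0,x)$, it follows that
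$m^{(\gamma)}(u(x)=1\mid x\in\Av)\to1$. For the critical sandpile in $d>4$, with
$\|x\|_2$ the Euclidean norm, the theorem reads
\[
 m^{(0)}(x\in\Av)=(1+o(1))\,\frac{\Gamma(d/2-1)}{4\pi^{d/2}}\,\|x\|_2^{2-d}.
\]
\end{remark}

\subsection{Conditioning a wave on a distant vertex}\label{ssec:cond}

For $\gamma\ge1$ there is at most one wave, and the ratio equals $1$. It is therefore
enough to consider sequences with $|x_k|\to\infty$, $\gamma_k\in[0,1)$ and
$\gamma_k\to\gamma_\infty$, where either $\gamma_\infty>0$ or $d\ge5$. We may pass to
subsequences. Choose boxes $\Lambda_k\supseteq B_{2|x_k|}$ so large that working in
$\Lambda_k$ changes the ratio by $o(1)$. Write $\mu_k$ and $G_k$ for the objects with
parameters $\gamma_k,\Lambda_k$, and put
\[
 \PP_k=\mu_k(\,\cdot\mid x_k\in V),\qquad h_k(y)=G_k(y,x_k)/G_k(0,x_k).
\]
Call a random set $Z$ {\em tight} if $\limsup_k\PP_k(Z\not\subseteq B_\rho)\to0$ as
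$\rho\to\infty$. By \eqref{e:defect}, the theorem follows once we show that
\begin{equation}\label{e:goal}
 \text{the union of the later waves is tight.}
\end{equation}

Since $G_k(\cdot,y)$ is nonnegative and superharmonic for the killed walk,
\begin{equation}\label{e:harnack}
 G_k(v,y)\le(2d+1)^{d|v|}G_k(0,y).
\end{equation}
By (F2),
\begin{equation}\label{e:trunkdens}
 \PP_k(y\in\text{trunk})\le CG_k(0,y)h_k(y).
\end{equation}
For $d\ge5$ we also have, uniformly in $k$,
\begin{equation}\label{e:bubble}
 \sum_{|y|>\rho}G_k(0,y)^2h_k(y)\le C\rho^{2-d/2}.
\end{equation}
To see this, expand both Green's functions in the transition probabilities $q_l$ of the
killed walk. Only times $l,l'\ge\rho$ contribute, and by symmetry we may take $l\le l'$.
Now use $\sum_yq_l(0,y)h_k(y)\le1$ and $q_{l'}(0,y)\le C(l')^{-d/2}$.

Let $D_\rho$ consist of the trunk up to its last visit to $B_\rho$, together with the side
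trees of this part of the trunk.

\begin{lemma}\label{lem:tight}
Fix $K\le\rho$.
\begin{itemize}
\item[(a)] The set $D_\rho$ is tight.
\item[(b)] The union of the branches of the vertices of $B_K\cap V$ is tight.
\item[(c)] There is a tight set $Z_\rho$ with the following property. Burn $\xi$ from $B_K$,
holding any set. If no vertex of $V\setminus B_\rho$ burns, then all burnt vertices
outside $V$ lie in $Z_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
A side tree with a fixed root is tight, uniformly in the other roots. This follows from
(F3) and \eqref{e:masstail} if $\gamma_\infty>0$, and from (F3) and \eqref{e:hutch} if
$d\ge5$.

(a) The unconditioned walk leaves $B_{\rho'}$ and then returns to $B_\rho$ with
probability tending to $0$ as $\rho'\to\infty$, uniformly in $k$. By \eqref{e:harnack},
conditioning it to hit $x_k$ multiplies this probability by at most $C(\rho)$. So the
initial part of the trunk is tight, and hence so are its side trees.

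(b) Given the trunk, run the walk from $v\in B_K$. It hits the trunk outside $B_{\rho'}$
with probability tending to $0$ as $\rho'\to\infty$. This is due to killing if
$\gamma_\infty>0$, and to \eqref{e:harnack}--\eqref{e:bubble} if $d\ge5$. Otherwise either
$v\notin V$, or the branch of $v$ lies in $D_{\rho'}$.

(c) In the graph with $V$ deleted, add $2d+1$ units to $\xi-\deg_V$ at each vertex of
$B_{\rho+1}\setminus V$. Let $Z_\rho$ be the set of vertices that topple. The added units
topple $B_K\setminus V$, and they replace whatever the burnt vertices of $V$ contribute.
Induction on the order of burning gives the stated property.

Add the units one at a time. Given $V$, each is added to a stationary configuration, by
Lemma \ref{lem:product}(c). Apply \eqref{e:waves} and Lemma \ref{lem:product} in the graph
with $V$ deleted, and sum over $V$. We find that the $\mu_k$-mass of the event that
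$x_k\in V$ and a given addition at $z$ causes a toppling outside $B_{\rho'}$ is at most the
mass of the forests with three roots $0,z,s$ in which $x_k$ is joined to $0$ and the tree
of $z$ leaves $B_{\rho'}$. The forests with three roots and trunk $\omega$ have mass
$\wt(\omega)G_{\Lambda_k\setminus\omega}(z,z)\le\wt(\omega)G_k(z,z)$, and $G_k(z,z)$ is
bounded. Among them the tree of $z$ is a side tree, so it is tight. Summing over $\omega$
and dividing by $G_k(0,x_k)$ finishes the proof.
\end{proof}

\subsection{Dissipation bounded away from zero}

\begin{proof}[Proof of \eqref{e:goal} when $\gamma_\infty>0$]
The number of later waves is bounded. If the first $j$ of them lie in $B_{K-1}$, then
$T^j\xi=\xi$ off $B_K$, so the next one is contained in the set burnt from $B_K$ in $\xi$.
By induction on $j$, it suffices to prove that this set is tight for every $K$.

Below, ``likely'' means with $\PP_k$-probability as close to $1$ as we wish, for all large
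$k$. Choose $\rho_1$ so that the branches of $B_K\cap V$ are likely to lie in $B_{\rho_1}$.
Call $y\in V\setminus B_{\rho_1}$ {\em weak} if the fractional part of $\xi_y$ is less than
$\gamma_k$. Apply Lemma \ref{lem:obst} with $n=1$, taking for $b_1$ the indicator of the
weak vertices. By (ii), it is likely that $B_K\cap V\subseteq U_1$. In that case burning
from $B_K$ burns nothing in $V\setminus U_1$, by (i) and the inequality
$\lfloor\xi_y-\gamma_k\rfloor\le\sigma_y-b_1(y)$.

Let $y_l$ be the first vertex of norm $l$ on the trunk. Its parent is its only neighbor of
smaller norm, and hence its only neighbor earlier on the trunk. Given the trunk, sample
the rest of the forest by the cycle-popping form of Wilson's algorithm \cite{Wil}. With
probability at least $(2d+1)^{-2d}$, the top arrows at all neighbors of $y_l$ off the trunk
point to $y_l$, and such arrows are never popped. These events are independent for
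$l\in3\Z$. Independently of the forest, each $y_l$ with $l>\rho_1$ is weak with probability
$\gamma_k$. So for large $\rho_2$ it is likely that the second case of (iii) applies to some
$y_l\in B_{\rho_2}$. Then $U_1\subseteq D_{\rho_2}$, and parts (a) and (c) of Lemma
\ref{lem:tight} complete the proof.
\end{proof}

\section{Vanishing dissipation in $d>4$}\label{sec:high}

In this section $d\ge5$ and $\gamma_k\to0$. The choice $\gamma_k=0$ is allowed.

\subsection{Estimates for the wired tree}

We mark vertices at random in order to sample points along a path. Part (b) of the next
lemma says that a tree rarely travels far along a short path. It is in the spirit of
\cite[Section 7]{Hu}, and we deduce it from \eqref{e:hutch}.

\begin{lemma}\label{lem:tree}
\begin{itemize}
\item[(a)] Let $|\omega|$ be the number of vertices of $\omega$. For all $\gamma,\Lambda$ and
$0<p\le1$,
\[
 \sum_{\omega:0\to y}\wt(\omega)(1-p)^{|\omega|}\le G^{(cp)}(0,y).
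\]
\item[(b)] Mark each vertex independently with probability $p$. Let $a(r,p)$ be the
probability that $\cT_0$ contains a path from $0$ to $B_r^c$ with no marked vertex, except
possibly $0$. Then $a(r,p)\le Cr^{-2}e^{-cr\sqrt p}$ for $r\ge1$.
\item[(c)] If $r\ge1$ and $|y|\ge4r$, then
$\PP(\cT_y\cap B_r\ne\emptyset)\le Cr^{d-4}|y|^{2-d}$.
\item[(d)] For all $\gamma,\Lambda$ and $r\ge1$, $\int|V\cap B_r|^2\,d\mu\le Cr^6$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiating the determinants gives
\[
 0\le-\frac{\partial}{\partial\gamma}\log\wt(\omega)
 =\sum_v\Big(G^{(\gamma)}_\Lambda(v,v)-G^{(\gamma)}_{\Lambda\setminus\omega}(v,v)\Big)
 \le\sum_{z\in\omega}\sum_v\frac{G(v,z)^2}{G(0,0)}\le C|\omega| .
\]
The last step uses $d\ge5$. So the weight at dissipation $cp$ is at least
$(1-p)^{|\omega|}$ times the weight at dissipation $0$. The claim follows from (F2).

(b) If $r\sqrt p\le1$, use \eqref{e:hutch}. If $p\ge1/16$, use (a), \eqref{e:masstail} and a
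union bound. In the remaining case, add new marks to raise the density to $16p$. Follow the
path up to its first vertex outside $B_{3r/4}$. Let $v$ be the last vertex with an old or new
mark on this part of it, and put $v=0$ if there is none.

Consider the marked vertices of $\cT_0$ whose branch has no old mark in its interior. By (a)
and \eqref{e:masstail}, their expected number is at most $C$, and the expected number of those
outside $B_{r/4}$ is at most $Ce^{-cr\sqrt p}$. If $|v|>r/4$, the descendants of $v$ reach
distance $r/4-1$ from $v$. If $|v|\le r/4$, they contain a path from $v$ that goes beyond
distance $r/2$ and has no further old or new mark. Condition on the branch of $v$ and use
(F3) and \eqref{e:hutch} to get
\[
 a(r,p)\le Cr^{-2}e^{-cr\sqrt p}+C\,a(r/2,16p).
\]
Iterate this until the density is at least $1/16$. Each step doubles $r\sqrt p$, so
\[
 a(r,p)\le r^{-2}\sum_{j\ge0}C^{j+1}\exp(-c2^jr\sqrt p).
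\]
This proves (b), since $r\sqrt p\ge1$.

(c) Take $p=r^{-2}$. On a path in $\cT_y$ from $y$ to $B_r$, let $v$ be the last marked vertex
before the first entrance to $B_{2r}$, and put $v=y$ if there is none. The descendants of $v$
reach distance $r$ from $v$, and they contain an unmarked path from $v$ to distance
$|v|-2r-1$. Given the branch of $v$, this has probability at most $Cr^{-2}e^{-c|v|/r}$, by
\eqref{e:hutch} and (b). So the probability in question is at most
\[
 Cr^{-2}e^{-c|y|/r}+Cr^{-4}\sum_vG(y,v)e^{-c|v|/r}\le Cr^{d-4}|y|^{2-d}.
\]

(d) Wilson's algorithm gives $\mu(y,y'\in V)\le C\sum_zG(0,z)G(z,y)G(z,y')$. Now sum over
$y,y'\in B_r$.
\end{proof}

\subsection{The limiting configuration}

Any subsequential limit of $h_k$ is a positive harmonic function on $\Z^d$. Therefore
$h_k\to1$ pointwise, and the walk conditioned to hit $x_k$ converges locally to simple random
walk $S$. As in Lemma \ref{lem:tight}(a), it is unlikely to return to a fixed box from far
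away. It follows that the trunk converges to the loop-erasure $\pi=(\pi_j)_{j\ge0}$ of $S$, in
the following sense: for each $\rho$, its part up to the last visit to $B_\rho$ converges in
law. A trunk starts with a given path $\omega$ with probability at most
$\wt(\omega)\sum_zh_k(z)$, where $z$ runs over the neighbors of the last vertex of $\omega$.
In the limit this is at most $2d\,\wt(\omega)$.

Next we round the heights, replacing $\xi_y$ by $\min(\lfloor\xi_y\rfloor,2d-1)$. For rounded
configurations on $\Z^d\setminus\{0\}$, we define burning and $W$ with $\gamma=0$, and we
define $T$ whenever $W$ is finite. A {\em local event} is an event that depends on finitely
many rounded heights.

Rounding has no effect in the limit. Fix $r$ and $j$. By Wilson's algorithm, a given vertex
uses its dissipative edge with probability at most $C\gamma_k$, also when the trunk is given.
So by (F1), all fractional parts in $B_r$ lie in $[j\gamma_k,1-j\gamma_k)$, except on a set
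whose $\mu_k$-mass and $\PP_k$-probability tend to $0$. Off this set, rounding commutes with
burning in $B_r$ and with a bounded number of waves in $B_r$. Since we always let
$k\to\infty$ first, we use this without further comment.

Pass to a subsequence along which the rounded configuration under $\PP_k$ converges in law,
and call the limit $\QQ$. We also put
\[
 \bar\mu=\limsup_k\mu_k,\qquad
 q(H)=\limsup_{|w|\to\infty}\ \limsup_k\ \mu_k(H\mid w\in W).
\]
Thus $\QQ$ describes the configuration after a very large wave, and $q$ describes the
configuration before one.

\subsection{A large later wave is typical}

Let $\xi^r=T^j\xi$, where $j\ge0$ is the first index with $W(T^j\xi)\not\subseteq B_r$. The
event $\{\xi^r\in H\}$ includes the existence of such a $j$. The heights in $B_{r+1}$ determine
$j$, and when $j$ exists it is bounded in terms of $r$.

\begin{proposition}\label{prop:typical}
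\begin{itemize}
\item[(a)] If $r\ge1$ and $H$ depends only on the rounded heights in $B_{2r}$, then
\[
 \QQ(\xi^r\in H)\le C\big(r^2\,\bar\mu(H,\ W\not\subseteq B_r)\big)^{1/8}.
\]
\item[(b)] For every local event $H$ and every $\lambda\ge1$,
\[
 \limsup_{r\to\infty}\ r^2\,\bar\mu(H,\ W\not\subseteq B_r)
 \le C\big(e^{-c\sqrt\lambda}+\lambda\,q(H)\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
\step{Step 1: Comparison of $\QQ$ with $\mu_k$}
We show that if $E$ depends only on the rounded heights in $B_r$, then
\begin{equation}\label{e:RN}
 \QQ(E)\le C\big(r^2\,\bar\mu(E,\ V\not\subseteq B_r)\big)^{1/8}.
\end{equation}
Use the forest of (F1), and let $\mathcal B$ be the union of the branches from $B_{r+1}$. These
branches determine $E$. Take an integer $\lambda\ge8$, and put $t=\lambda^3r^2$ and
$\rho=\lambda^2r$. Let $N$ be the number of trunk vertices that lie in $B_\rho\setminus B_r$
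and not in $\mathcal B$. Then $N\ge t/2$ unless one of three events occurs. We bound their
probabilities in the limit $k\to\infty$.
\begin{itemize}
\item The trunk visits $B_{\lambda r}$ after its $t$-th step. For $\pi$, this forces $S$ to
visit $B_{\lambda r}$ after time $t$. The probability is at most
$C(\lambda r/\sqrt t)^{d-2}\le C/\lambda$.
\item At least half of the vertices $\pi_{t+1},\dots,\pi_{2t}$ lie outside $B_\rho$. By Lemma
\ref{lem:tree}(a) with $p=1/t$ and \eqref{e:masstail}, the expected number of those outside
$B_\rho$ is at most $Cte^{-c\sqrt\lambda}$. So the probability is at most $C/\lambda$.
\item The side tree of a trunk vertex outside $B_{\lambda r}$ meets $B_{r+1}$. By
\eqref{e:trunkdens} and Lemma \ref{lem:tree}(c), the probability is at most
$C\sum_{|y|>\lambda r}G(0,y)r^{d-4}|y|^{2-d}\le C/\lambda$. The limit in $k$ may be taken
inside the sum, because (F3), \eqref{e:harnack} and \eqref{e:bubble} control its tail
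uniformly.
\end{itemize}

Now run Wilson's algorithm in a different order: first $\mathcal B$, and then $x_k$. For $w$
to be counted in $N$, the walk from $x_k$ must visit $w$ before $\mathcal B$, and must then
join the tree of $0$. Hence
\[
 \EE_k[N;E]\le C\sum_{w\in B_\rho\setminus B_r}h_k(w)\,\mu_k(E,\ w\in V).
\]
By Markov's inequality, Cauchy--Schwarz and Lemma \ref{lem:tree}(d),
\[
 \QQ(E)\le\frac C\lambda+\frac{C\rho^3}{t}\,\bar\mu(E,\ V\not\subseteq B_r)^{1/2}
 =\frac C\lambda+C\lambda^3\big(r^2\,\bar\mu(E,\ V\not\subseteq B_r)\big)^{1/2}.
\]
Optimizing over $\lambda$ gives \eqref{e:RN}.

\step{Step 2: Proof of (a)}
The event $E=\{\xi^r\in H\}$ depends only on the heights in $B_{2r}$. In finite volume, the map
$\xi\mapsto\xi^r$ is injective on $\{V\not\subseteq B_r\}$. Indeed, $\xi$ is recovered by
applying $T^{-1}$ until the preceding wave leaves $B_r$. The map preserves $\mu_k$, since it
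is piecewise a power of $T$. So
$\bar\mu(E,\ V\not\subseteq B_{2r})\le\bar\mu(H,\ W\not\subseteq B_r)$, and we apply
\eqref{e:RN} with radius $2r$.

\step{Step 3: Proof of (b)}
Use the forest that (F1) associates with $T\xi$, in which the tree of $0$ is $W$. The event $H$
is determined by the branches from some fixed box $B_K$. Let $Y$ be the union of those among
them that end at $0$. Then $\mu_k(w\in Y)\le C\sum_{v\in B_K}G(v,w)G(w,0)$, and this bound is
summable in $w$.

Mark vertices with probability $p=\lambda r^{-2}$. If $W\not\subseteq B_r$, one of the following
holds.
\begin{itemize}
\item The tree of $0$ contains an unmarked path leaving $B_{r/2}$. By Lemma
\ref{lem:tree}(b), this has mass at most $Cr^{-2}e^{-c\sqrt\lambda}$.
\item The set $Y$ contains a mark. Together with $W\not\subseteq B_r$, this has mass at most
$p\sum_w\min(\mu_k(w\in Y),Cr^{-2})=o(r^{-2})$, uniformly in $k$.
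\item Some marked $w\in(W\cap B_{r/2+1})\setminus Y$ has a descendant outside $B_r$. Condition
on the branches from $B_K$ and from $w$, and use \eqref{e:hutch}. Together with $H$, this
has mass at most $Cr^{-2}p\sum_{w\in B_r}\mu_k(H,\ w\in W)$.
\end{itemize}
Since $\sum_{w\in B_r}G(0,w)\le Cr^2$, the upper limit in $k$ of the last bound is at most
$Cr^{-2}\lambda q(H)+o(r^{-2})$.
\end{proof}

\subsection{A local test for later waves}

\begin{proposition}\label{prop:test}
For every $K$ and $\varepsilon>0$ there is a local event $H$ with the following properties.
First, $q(H)\le\varepsilon$. Second, with $\QQ$-probability at least $1-\varepsilon$, every
rounded configuration that agrees with $\xi$ off $B_K$ belongs to $H$.
\end{proposition}

\begin{proof}
It is enough to prove this with $C\varepsilon$ in place of $\varepsilon$. We choose a large
integer $n$, and then, one after the other, radii
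\[
 K\ll\rho_1\ll\rho_1'\ll\rho_2\ll\dots\ll\rho_n\ll\rho_n' .
\]
Each radius is as large as the steps below require, given the earlier ones. Put
$A_i=B_{2\rho_i}\setminus B_{\rho_i}$. Let $M_i$ contain each vertex of $A_i$ independently
with probability $\rho_i^{-2}$, and put $M^i=M_i\cup\dots\cup M_n$.

Let $X_i$ be the indicator that burning from $0$, with $M_i$ held, stays inside $B_{\rho_i'}$.
Define $X_i^K$ in the same way for burning from $B_K$. If $\xi'=\xi$ off $B_K$, then
$X_i(\xi')\ge X_i^K(\xi)$.

Call a trunk vertex $y$ a {\em lock} if it has exactly two neighbors on the trunk, one neighbor
outside $V$, and all its other neighbors are its children. Let $Y_i$ be the indicator that the
trunk meets $M_i$. Let $Y_i'$ be the indicator that either $Y_i=1$, or some lock has its outside
neighbor in $M_i$.

\step{Step 1: Counting marked trunk vertices and locks}
We claim that $n$, the radii and a number $\kappa$ can be chosen so that, for a forest
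independent of the marks and all large $k$,
\begin{equation}\label{e:LLN}
 \PP_k\Big(\sum_iY_i\ge\kappa\Big)\le\varepsilon,\qquad
 \PP_k\Big(\sum_iY_i'<\kappa\Big)\le C\varepsilon .
\end{equation}

We work first with the limiting trunk $\pi$, and extend $S$ to a two-sided walk. Call a time $l$
{\em good} if:
\begin{itemize}
\item $S(-\infty,l]\cap S(l,\infty)=\emptyset$;
\item the only neighbors of $y=S_l$ in the range of $S$ are $y\pm e_1$;
\item with conditional probability at least $c_0$, an independent walk from $z=y+e_2$ avoids the
range of $S$ and the other neighbors of $y$.
\end{itemize}
For some $c_0>0$, a given time is good with positive probability. To see this, make the three
walks that leave $y$ go straight for $j$ steps, in the directions $e_1,-e_1,e_2$. The required
avoidances then fail with probability $O(j^{4-d})$. By the ergodic theorem, the good times have
a positive density. Distinct positive good times give distinct vertices of $\pi$. Each of these,
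other than $0$, has exactly two neighbors on $\pi$.

Let $E_i$ be the event that $S$ stays in $B_{7\rho_i/4}\setminus B_{5\rho_i/4}$ during the time
interval $[\rho_i^2,2\rho_i^2]$, and spends at most $C_0\rho_i^2$ positive times in $A_i$. For
$C_0$ and $\rho_i$ large, $\PP(E_i)\ge c$. Put
\[
 f_i=\EE[Y_i\mid S]=1-(1-\rho_i^{-2})^{|\pi\cap A_i|}.
\]
Fix $l$. Then $E_i$ depends only on $(S_j)_{j\ge l}$ once $\rho_i\ge l$. The same is true of $f_i$,
up to an event whose probability tends to $0$ as $\rho_i\to\infty$. The reason is that the
loop-erasures of $S[0,\infty)$ and $S[l,\infty)$ agree from the first good time after $l$ onwards.
The tail $\sigma$-field of $S$ is trivial. So, by reverse martingale convergence, we can choose
the radii such that for $i\ne j$
\[
 |\mathrm{Cov}(f_i,f_j)|\le1/n,\qquad |\mathrm{Cov}(1_{E_i},1_{E_j})|\le1/n .
\]
In particular $\mathrm{Var}\sum_iY_i\le2n$. We also arrange that, outside an event of probability
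$\varepsilon$, every interval $[\rho_i^2,2\rho_i^2]$ contains at least $c\rho_i^2$ good times.

Suppose that $M_i$ misses $\pi$ and contains the vertex $z$ of a good time in this interval. Choose
one such time, and start independent walks from the neighbors of $y$ that are off $\pi$. Put $I_i=1$
if the walk from $z$ avoids $\pi$ and the other neighbors of $y$, and all the other walks step to $y$
at once. In all other cases put $I_i=0$. Given $S$, the $I_i$ are independent. Their means are at
least $c$ when $E_i$ occurs and the interval has enough good times. So there is $\delta=\delta(d)>0$
such that $\sum_iI_i\ge\delta n$ with probability at least $1-\varepsilon-C/n$.

Use these walks in Wilson's algorithm, after the trunk. Walks belonging to different indices
intersect with probability at most $Cn\sum_i\rho_i^{4-d}$, which we make less than $\varepsilon$. If
they do not, then $I_i=1$ produces a lock with outside neighbor in $M_i$, and so
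$Y_i'\ge Y_i+I_i$.

To pass to $\PP_k$, couple the trunk with $\pi$ on a large box $B_\rho$. By
\eqref{e:harnack}--\eqref{e:bubble}, the walks used above hit the trunk outside $B_\rho$ with
probability tending to $0$ as $\rho\to\infty$, uniformly in $k$. Now put
$\kappa=\sum_i\EE f_i+\delta n/2$. For $n$ large, Chebyshev's inequality gives \eqref{e:LLN}.

We define
\[
 H=\Big\{\xi:\ \sum_iX_i(\xi)\ge\kappa\text{ with probability at least $1/2$ over the marks}\Big\}.
\]
This is a local event.

\step{Step 2: The configuration before a large wave fails the test}
Condition on $w\in W(\xi)$, where $|w|>\rho_n'$. Apply Lemma \ref{lem:obst} to $T\xi$, with
$b_i=\infty$ on $M^i$ and $b_i=0$ elsewhere. If $X_i=1$, then $U_i\subseteq B_{\rho_i'}$ by
\eqref{e:Uburns}. By (ii), the first vertex outside $U_i$ on the trunk from $0$ to $w$ lies in $M^i$.
It also lies in $B_{\rho_i'+1}$, and therefore in $M_i$. Thus $X_i\le Y_i$ for every $i$.

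As $k\to\infty$ and then $|w|\to\infty$, this trunk also converges to $\pi$. So the first bound in
\eqref{e:LLN} applies to it, and Markov's inequality gives $q(H)\le2\varepsilon$.

\step{Step 3: The configuration after a large wave passes the test}
Now work under $\PP_k$. Apply Lemma \ref{lem:obst} with
\[
 b_i(y)=\infty\ \text{ if }y\in M^i,\qquad b_i(y)=\deg_{M^i\setminus V}(y)\ \text{ otherwise}.
\]
By Lemma \ref{lem:tight}, we can choose the radii, and intermediate radii $\rho_i''<\rho_i'$, so that
for large $k$ the following hold with probability at least $1-\varepsilon$. The branches of
$B_K\cap V$ lie in $B_{\rho_1-1}$, and for every $i$,
\[
 D_{2\rho_i+1}\subseteq B_{\rho_i''},\qquad Z_{\rho_i''}\subseteq B_{\rho_i'}.
\]
We show that $X_i^K\ge Y_i'$ on this event.

Suppose $Y_i'=1$. Then (iii) applies to a trunk vertex in $B_{2\rho_i+1}$, so
$U_i\subseteq D_{2\rho_i+1}\subseteq B_{\rho_i''}$. By (ii), $B_K\cap V\subseteq U_i$. Burn $\xi$ from
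$B_K$ with $M_i$ held, and suppose that $y$ is the first vertex of $V\setminus U_i$ to burn. Then
$y\notin M_i$ and
\[
 \sigma_y\ge\deg_{V\setminus U_i}(y)+\deg_{M_i\setminus V}(y).
\]
Since $\sigma_y<\deg_V(y)$, the vertex $y$ has a neighbor in $U_i$. It is therefore far from
$M^{i+1}$, and $b_i(y)=\deg_{M_i\setminus V}(y)$. This contradicts (i). So no vertex of $V$ outside
$B_{\rho_i''}$ burns, and Lemma \ref{lem:tight}(c) gives $X_i^K=1$.

By \eqref{e:LLN}, $\sum_iX_i^K\ge\kappa$ with probability at least $1-C\varepsilon$. Let $k\to\infty$,
and apply Markov's inequality to the conditional probability of failure given $\xi$. This proves the
second property of $H$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of \eqref{e:goal} when $\gamma_\infty=0$]
\step{Step 1: Every wave is finite, $\QQ$-almost surely}
Fix $j$ and $K$. Consider the event that $W(\xi),\dots,W(T^{j-1}\xi)$ lie in $B_{K-1}$ and that
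$W(T^j\xi)$ is infinite. On this event $\xi^r=T^j\xi$ for all $r\ge K$, and $T^j\xi$ agrees with $\xi$
off $B_K$. Take $H$ from Proposition \ref{prop:test}. By Proposition \ref{prop:typical}, the event has
$\QQ$-probability at most
\[
 \varepsilon+\limsup_{r\to\infty}\QQ(\xi^r\in H)
 \le\varepsilon+C\big(e^{-c\sqrt\lambda}+\lambda\varepsilon\big)^{1/8}.
\]
Let $\varepsilon\to0$ and then $\lambda\to\infty$. The probability is $0$ for all $j$ and $K$, so all
the waves $W(T^j\xi)$ are finite.

\step{Step 2: Some wave misses a neighbor of $0$, $\QQ$-almost surely}
Suppose that all the waves contain the neighbors of $0$. Let $v_j(y)$ be the number of waves, among
the first $j$, that miss $y$. Heights stay in $[0,2d)$, so\[
 \sum_{z\sim y}v_j(z)\le2d\,v_j(y)+2d\qquad\text{for }y\ne0 .
\]
Also $v_j\ge0$, and $v_j$ vanishes on the neighbors of $0$. It follows that $v_j(y)$ is bounded in $j$
for each $y$. So each $y$ lies in all but finitely many waves. By Step 1, $\xi^r$ then exists and
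$y\in W(\xi^r)$ for all large $r$.

Let $W_l$ be the set burnt from $0$ when $B_l^c$ is held. If $y\in W(\xi^r)$, then either
$y\in W_r(\xi^r)$, or $y\in(W_{2l}\setminus W_l)(\xi^r)$ for some $l\in\{r,2r,4r,\dots\}$. In the second
case $\xi^l=\xi^r$. For $r\ge2|y|$ and $l\ge r$ we claim that
\[
 \mu_k(y\in W\setminus W_l)\le Cl^{2-d},\qquad
 \mu_k(y\in W,\ W\not\subseteq B_r)\le C|y|^{4-d}r^{-2}+Cr^{2-d}.
\]
For the first bound, apply Lemma \ref{lem:obst} to $T\xi$ with $b_1=\infty$ off $B_l$ and $b_1=0$ on
$B_l$. By (ii) and \eqref{e:Uburns}, the branch of $y$ must leave $B_l$ before it reaches $0$. For the
second bound, either the branch of $y$ leaves $B_{r/2}$, or one of its side trees reaches distance
$r/2$. We then use \eqref{e:hutch}, and the fact that the integral of the length of the branch over
$\{y\in W\}$ is at most $C\sum_zG(y,z)G(z,0)\le C|y|^{4-d}$.

By Proposition \ref{prop:typical}(a), the $\QQ$-probability that no wave misses a neighbor of $0$ is
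at most
\[
 \liminf_{r\to\infty}\Big[C\big(|y|^{4-d}+r^{4-d}\big)^{1/8}
 +C\sum_{i\ge0}(2^ir)^{(4-d)/8}\Big]=C|y|^{(4-d)/8}.
\]
Now let $|y|\to\infty$.

\step{Step 3: Conclusion}
Let $F_r$ be the event that $j_*<\infty$ and $W(T^j\xi)\subseteq B_r$ for all $j\le j_*$. It is a local
event, on which $j_*$ is bounded in terms of $r$. By Steps 1 and 2, $\QQ(F_r)\to1$. Hence
\[
 \limsup_k\PP_k(\text{a later wave leaves }B_r)\le1-\QQ(F_r)\to0 .
\]
This proves \eqref{e:goal}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{The critical model in two dimensions}\label{sec:plane}

In this section $d=2$, $\gamma=0$ and $m=m^{(0)}$.

\begin{theorem}\label{thm:plane}
There is a constant $C$ such that for $|x|\ge2$, $r\ge2$ and $k\ge1$,
\[
 m(x\in\Av)\le\frac{C}{\log|x|},\qquad
 m(\Av\not\subseteq B_r)\le\frac{C}{\log r},\qquad
 m(u(0)\ge k)\le\frac{C}{\sqrt k}.
\]
\end{theorem}

\subsection{The probability of a contact}

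Let $A\subset\Lambda$ be connected, and put $\Gamma=\Z^2\setminus\Lambda$. Take the uniform forest
rooted at $A\cup\Gamma$. A {\em contact} is an edge from $A$ to a vertex joined to $\Gamma$. Let $L$
be the number of contacts. By Wilson's algorithm, $\EE L$ is the effective conductance $\cC(A)$
between $A$ and $\Gamma$.

Bou-Rabee \cite{BR} uses a second moment bound at many scales to show that contacts come in clusters.
We instead search for contacts in cyclic order around $A$. One side of the first contact is then still
unexplored, and a first moment bound on that side is enough.

\begin{lemma}\label{lem:contact}
Let $r\ge2$. If $A$ has diameter at least $r$ and its distance from $\Gamma$ is at least $r$, then
$\PP(L\ge1)\le C\,\cC(A)/\log r$.
\end{lemma}

\begin{proof}
Since $\PP(L\ge1)\le\cC(A)$, we may assume that $r$ is large. Filling the holes of $A$ changes neither
side, so we assume that $A$ has none. The edges $e_i=y_iz_i$ with $y_i\in A$ and $z_i\notin A$ are then
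dual to a simple cycle. We number them in the order of this cycle.

Put $t=\lfloor r^{1/10}\rfloor$ and $R_i=y_i+B_t$. Run Wilson's algorithm from $z_1,z_2,\dots$ in turn.
As long as no contact has been found, let $A_{i-1}$ be the union of $A$ and the first $i-1$ branches.
Call $i$ {\em screened} if, for every $j\ge i$, every path from $z_j$ to $\Gamma$ meets
$A_{i-1}\cup R_i$. We stop on reaching a screened index, before running its walk, or on finding a
contact.

\step{Step 1: Stopping at a screened index}
Let $g(v)$ be the probability that the walk from $v$ hits $\Gamma$ before $A$. Let $a$ be the maximum
of $g$ on $y_i+B_{r/4}$. By the maximum principle, $g\ge a$ on a path from this box to $\Gamma$. This
path and $A$ both cross the square of radius $l$ around $y_i$, for each $r/4<l\le r/2$. So $\min(g,a)$
has Dirichlet energy at least $ca^2$. That energy is at most the Dirichlet form of $g$ with
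$\min(g,a)$, which equals $a\,\cC(A)$. Hence $a\le C\,\cC(A)$, and Beurling's estimate \cite{Kes} gives
\[
 \max_{R_i}g\le C(t/r)^{1/2}\cC(A).
\]
The Green's function $G_{A^c}$ satisfies $\sum_jG_{A^c}(v,z_j)\le1$ for each $v$. Therefore the
probabilities of hitting $R_i$ before $A$, from the points $z_j$, sum to at most $Ct^2$. At a screened
index, the conditional expectation of $L$ is thus at most
$Ct^2(t/r)^{1/2}\cC(A)\le Cr^{-1/4}\cC(A)$.

\step{Step 2: Stopping at a contact}
Suppose that $i$ is not screened and that the branch $\beta$ from $z_i$ reaches $\Gamma$. Let $h$ equal
$1$ on $\beta\cup\Gamma$ and $0$ on $A_{i-1}$, and be harmonic elsewhere. The conditional expectation of
$L$ is $\sum_jh(z_j)$. We show that it is at least $c\log r$.

There are $j>i$ and a path $\beta'$ from $z_j$ to $\Gamma$ that avoids $A_{i-1}\cup R_i$. Form a closed
curve from $e_i$, $\beta$, a path in $\Gamma$, $\beta'$, $e_j$ and a path in $A$. Taken modulo $2$, this
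curve divides the faces of $\Z^2$ into two sides. The dual cycle around $A$ crosses it only at $e_i$ and
$e_j$, so $z_1,\dots,z_{i-1}$ all lie on one side. The set $A_{i-1}\setminus A$ does not meet the curve,
and each of its vertices is connected within it to one of $z_1,\dots,z_{i-1}$. So all of
$A_{i-1}\setminus A$ lies on that side.

Let $\Omega$ be the set of faces on the other side. Let $\mathcal E$ be the set of edges in $R_i$ that
border a face of $\Omega$. Inside $R_i$, the curve consists of $e_i$ and of edges within $\beta$ or within
$A$. So if an interior vertex of $R_i$ is incident to $\mathcal E$ and is not in $A\cup\beta$, then all
four of its edges belong to $\mathcal E$, and $h$ is harmonic there.

For $2\le l\le t/2$, consider the faces of $\Omega$ inside the square of radius $l$ around $y_i$. Their
edge boundary has even degrees and contains $e_i$. It therefore contains a second path from $z_i$ to
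$y_i$. Take the part of this path from its last vertex in $\beta$ to the next vertex in $A$. This part
uses no edge of the curve, so it runs along the square. Thus, for each such $l$, the set $\mathcal E$
contains a path from $\beta$ to $A$ along the square of radius $l$.

Put $f=1-h$. Let $\chi$ be a cutoff with values in $[0,1]$ that equals $1$ on $y_i+B_{t/2}$, vanishes on
the boundary of $R_i$, and has gradient at most $C/t$. Summation by parts on $\mathcal E$ leaves only the
terms at vertices of $A$, and gives
\begin{align*}
 \sum_jh(z_j)&\ge\sum_{vw\in\mathcal E}\big(f(v)-f(w)\big)\big(\chi^2f(v)-\chi^2f(w)\big)\\
 &=\sum_{vw\in\mathcal E}\Big[\big(\chi f(v)-\chi f(w)\big)^2
   -f(v)f(w)\big(\chi(v)-\chi(w)\big)^2\Big]\\
 &\ge\sum_{2\le l\le t/2}\frac1{8l}-C\ \ge\ c\log r .
\end{align*}

Since $\EE L=\cC(A)$, the probability of stopping at a contact is at most $\cC(A)/(c\log r)$. Together
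with Step 1, this proves the lemma.
\end{proof}

\subsection{Proof of the tail bounds}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Each of the three events is an increasing union of cylinder events, obtained by toppling only inside a
finite box. So it is enough to bound the upper limits of their probabilities under $m_\Lambda$. The
reduction to contacts and the treatment of the radius follow \cite{BR}.

\step{Step 1: The toppling probability}
Consider the last wave $V$ that contains $x$, and the configuration $\xi$ that it leaves. Either $V$
misses a neighbor of $0$, or $x\notin W(\xi)$. Apply Lemma \ref{lem:obst} with $b_1=\infty$ at the
vertices that have a neighbor outside $V$, and $b_1=0$ elsewhere. By (iv), $U_1\subseteq W(\xi)$. So by
(ii), in both cases some trunk vertex has a neighbor outside $V$. By \eqref{e:waves},
\[
 m_\Lambda(x\in\Av)\le\sum_{\omega:0\to x}\wt(\omega)\,\PP_\omega(L\ge1),
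\]
where $\PP_\omega$ refers to the forest rooted at $\omega\cup\Gamma$.

Adding a contact edge to a forest gives a spanning tree of the wired box. In that tree, $\omega$ is the
path from $0$ to $x$, and the added edge is the first edge on the way from $\omega$ to $s$. The forest
and the contact can thus be recovered, and so
\[
 \sum_{\omega:0\to x}\wt(\omega)\,\cC(\omega)\le1 .
\]
The paths $\omega$ that come within distance $|x|$ of $\Gamma$ have total weight at most the maximum of
$G_\Lambda(v,0)$ over the vertices $v$ within that distance of $\Gamma$. This tends to $0$ as
$\Lambda\uparrow\Z^2$. Lemma \ref{lem:contact} applies to all other paths, and gives
$\limsup_\Lambda m_\Lambda(x\in\Av)\le C/\log|x|$.

\step{Step 2: The radius}
Let $r$ be large and $x=(\lfloor r^{1/6}\rfloor,0)$. By \eqref{e:waves},
\[
 m_\Lambda(\Av\not\subseteq B_r)\le m_\Lambda(x\in\Av)+\mu(x\notin W,\ W\not\subseteq B_r).
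\]
If $x\notin W$, some edge $yy'$ of the segment from $0$ to $x$ has $y\in W$ and $y'\notin W$. Adding this
edge to the forest gives a spanning tree, rooted at $s$, in which $W$ is the set of descendants of $y$.
In the uniform spanning tree, the probability that this set leaves $B_r$ is at most $Cr^{-1/3}$ in the
limit $\Lambda\uparrow\Z^2$; see \cite{BM} and \cite[Section 1.2]{BR}. So the last term has upper limit
at most $Cr^{-1/6}$.

\step{Step 3: The number of waves}
If $x\notin\Av$, then every wave misses $x$. By \eqref{e:waves} and Markov's inequality,
\[
 m_\Lambda(u(0)\ge k)\le m_\Lambda(x\in\Av)+\frac{G_\Lambda(0,0)-G_\Lambda(0,x)}{k}.
\]
The numerator converges to the potential kernel at $x$, which is at most $C\log|x|$. Choose $x$ with
$\log|x|\asymp\sqrt k$.
\end{proof}

Theorem \ref{thm:plane} does not give $\theta>0$ in $d=2$. The proof of Theorem \ref{thm:main}(a) does
not reach $d=4$ either, since both Lemma \ref{lem:tree}(a) and the positive density of locks rely on
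$\sum_yG(0,y)^2<\infty$.

\begin{open}\rm
Does $m^{(0)}(x\in\Av)/G(0,x)$ tend to $1$ in $d=4$? Is it bounded away from $0$ in $d=3$?
\end{open}

\end{document}
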